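\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[Instability of K\"ahler--Ricci solitons]{Instability of K\"ahler--Ricci solitons\\ from the first variation of entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall and Murphy proved that a compact shrinking K\"ahler--Ricci soliton with $\dim H^{1,1}\ge2$ is linearly unstable. We give a short proof that uses no formula for the stability operator, no Weitzenb\"ock identity and no twisted Hodge theory. Along a line of K\"ahler forms $\omega+s\sigma$, the first variation of Perelman's entropy is given by $s\sigma$, plus a multiple of $\omega$, plus a form $\ddb u$. It is enough to choose $\sigma$ orthogonal to all terms of the last two kinds.
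\end{abstract}

\maketitle

\section{The theorem and earlier proofs}

Let $M$ be a closed connected manifold of real dimension $n$. Given a metric $g$, a number $\tau>0$ and a smooth positive probability measure $\mu$, define $f$ by $\mu=(4\pi\tau)^{-n/2}e^{-f}dV_g$. Perelman's functionals \cite{Per} are
\[
\W(g,\mu,\tau)=\int_M\bigl[\tau(R+|\nabla f|^2)+f-n\bigr]\,d\mu,
\qquad
\nu(g)=\inf_{\mu,\tau}\W(g,\mu,\tau).
\]
The critical points of $\nu$ are the shrinking solitons,
\begin{equation}\label{soliton}
\operatorname{Ric}+\operatorname{Hess}f=\frac{g}{2\tau}.
\end{equation}
A soliton is \emph{linearly unstable} if $\frac{d^2}{ds^2}\big|_{s=0}\nu(g+sh)>0$ for some symmetric $2$-tensor $h$. Equivalently, the stability operator $N$, which represents this quadratic form, is not nonpositive.

\begin{theorem}[Hall--Murphy {\cite[Theorem 1.1]{HM}}]
A compact shrinking K\"ahler--Ricci soliton $(M,g,J)$ with $\dim H^{1,1}(M)\ge2$ is linearly unstable. More precisely, the second variation of $\nu$ is positive definite on a space of dimension at least $\dim H^{1,1}(M)-1$.
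\end{theorem}

\subsection*{Earlier proofs}
The K\"ahler--Einstein case is due to Cao, Hamilton and Ilmanen \cite{CHI}; see also Tian and Zhu \cite[Corollary 2.1]{TZ}. The proof for solitons in \cite{HM} has four parts:
\begin{enumerate}
\item the explicit formula for $N$ (see also Cao and Zhu \cite{CZ}), obtained by linearising the Ricci tensor, the Hessian and the equation for the minimiser;
\item an identity between the actions of the curvature tensor on $(1,1)$-forms and on symmetric tensors;
\item a Weitzenb\"ock formula for the $f$-twisted Hodge Laplacian;
\item Hodge theory for this Laplacian, together with its compatibility with bidegree, which uses the holomorphicity of $\nabla f$.
\end{enumerate}
The later treatments that I know keep this scheme. Naff and Ozuch \cite{NO} extend it to noncompact shrinking surfaces. Lavoyer and Thompson \cite[\S3.1]{LT} give a concise derivation of (2) and (3) in their work on steady and expanding solitons.

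\subsection*{What is new}
The theorem is not new, but the proof is. It omits (1), (2) and (3), and replaces (4) by the Fredholm alternative for one scalar equation. The only geometric variations we compute are those of the inverse and the determinant of a matrix. The new observation is that one orthogonality condition removes every term coming from the motion of the minimiser $(\mu,\tau)$, so this motion never has to be determined.

Several ingredients are borrowed. Varying the metric with the measure fixed is Perelman's device \cite{Per}. Pali \cite{Pali} combines it with the Ricci form of a measure and computes the second variation of $\W$ at fixed $(\mu,\tau)$. That alone bounds $\nu$ only from above. Tian and Zhu \cite[\S2]{TZ} differentiate the first variation along lines of K\"ahler forms with $\tau$ fixed. They do so within the class $2\pi c_1(M)$ for solitons, and in arbitrary classes for K\"ahler--Einstein metrics. The projection in Lemma \ref{project} is a weighted version of the usual choice of a Bott--Chern harmonic representative.

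\subsection*{Background}
Besides textbook K\"ahler formulas, we use two general facts. Neither concerns K\"ahler geometry or the sign of the second variation of $\nu$.

\smallskip
\noindent\textbf{(A)} \emph{Every smooth metric that is $C^{2,\alpha}$-close to a compact shrinking soliton has a unique minimising pair $(f,\tau)$, with $f$ smooth. This pair depends smoothly on the metric, as an element of $C^{2,\alpha}(M)\times\R_{>0}$. At the soliton it satisfies \eqref{soliton}.} See \cite[\S3 and Lemma 4.1]{Kr}.

This is what makes the second variation of $\nu$ well defined. It is also assumed in \cite[\S3]{HM}, where $f$ and $\tau$ are differentiated.

\smallskip
\noindent\textbf{(B)} \emph{If $P$ is a formally self-adjoint elliptic operator on a closed manifold, and $w$ is smooth and orthogonal to $\ker P$, then $Pu=w$ has a smooth solution.} See \cite[Chapter IV, \S4]{We}.

\section{The proof}

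The complex structure is fixed, and all functions and forms are smooth and real. In holomorphic coordinates, identify a $(1,1)$-form $iA_{a\bar b}\,dz^a\wedge d\bar z^b$ with its Hermitian matrix $A$. A K\"ahler form $\omega$ with matrix $G$ gives the pointwise inner product
\[
\langle A,B\rangle_\omega=\operatorname{tr}(G^{-1}AG^{-1}B).
\]
Its volume density is a constant times $\det G$, its Ricci form is $\rho_\omega=-\ddb\log\det G$, and
\[
R=2\langle\rho_\omega,\omega\rangle_\omega,
\qquad
\Delta f=2\langle\ddb f,\omega\rangle_\omega .
\]

From now on, $\omega$ is the K\"ahler form of the soliton $g$, and $(\mu_0,\tau_0)$ is its minimiser. Put
\[
(\alpha,\beta)=\int_M\langle\alpha,\beta\rangle_\omega\,d\mu_0,
\qquad
E=\{\,c\,\omega+\ddb u:\ c\in\R,\ u\in C^\infty(M)\,\}.
\]
Let $S$ be the space of closed $(1,1)$-forms that are orthogonal to $E$.

\begin{lemma}\label{project}
$\dim S\ge\dim H^{1,1}(M)-1$.
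\end{lemma}

\begin{proof}
Let $D=\ddb$, acting on functions, and let $D^*$ be its formal adjoint with respect to $\mu_0$. The symbol of $D$ at a real covector $\xi\ne0$ is $\pm i\,\xi^{1,0}\wedge\xi^{0,1}\neq0$, so $D^*D$ is elliptic. Its kernel is $\ker D$, which is orthogonal to $D^*\alpha$ for every $(1,1)$-form $\alpha$. By (B) we can solve $D^*Du=D^*\alpha$. Then $\alpha'=\alpha-Du$ is orthogonal to the image of $D$.

Apply this to a closed form $\alpha$ and to $\omega$. Since $[\omega']=[\omega]\ne0$, we may set
\[
\sigma=\alpha'-\frac{(\alpha',\omega')}{(\omega',\omega')}\,\omega'.
\]
This form is closed and orthogonal to $\R\omega'+\operatorname{im}D=E$, and $[\sigma]\equiv[\alpha]$ modulo $\R[\omega]$. Hence $S$ maps onto $H^{1,1}(M,\R)/\R[\omega]$.
\end{proof}

For a closed $(1,1)$-form $\sigma$ and small $s$, the form $\omega_s=\omega+s\sigma$ is K\"ahler. Its metric is $g_s=g+sh$, where $h=\sigma(\cdot,J\cdot)$.

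For a smooth positive measure $\mu$, put $\rho(\mu)=-\ddb\log m$, where $m$ is the density of $\mu$ in holomorphic coordinates. This form \emph{does not depend on a metric}. If $\mu=(4\pi\tau)^{-n/2}e^{-f}dV_{g_s}$, then
\begin{equation}\label{rho}
\rho(\mu)=\rho_{\omega_s}+\ddb f,
\end{equation}
which also shows that it is globally defined.

\begin{lemma}\label{first}
For fixed $\mu$ and $\tau$,
\[
\frac{d}{ds}\W(g_s,\mu,\tau)=\int_M\langle\omega_s-2\tau\rho(\mu),\sigma\rangle_{\omega_s}\,d\mu .
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\int|\nabla f|^2d\mu=\int\Delta f\,d\mu$. By \eqref{rho}, $R+\Delta f=2\langle\rho(\mu),\omega_s\rangle_{\omega_s}$. Therefore
\[
\W(g_s,\mu,\tau)=\int_M\Bigl[2\tau\langle\rho(\mu),\omega_s\rangle_{\omega_s}+\log\frac{dV_{g_s}}{d\mu}\Bigr]d\mu-\frac n2\log(4\pi\tau)-n .
\]
Let $A$, $B$ and $G_s=G+sB$ be the matrices of $\rho(\mu)$, $\sigma$ and $\omega_s$. Up to a term independent of $s$, the integrand is $2\tau\operatorname{tr}(G_s^{-1}A)+\log\det G_s$. Its derivative is
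\[
-2\tau\operatorname{tr}(G_s^{-1}BG_s^{-1}A)+\operatorname{tr}(G_s^{-1}B)
=\langle\omega_s-2\tau\rho(\mu),\sigma\rangle_{\omega_s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the theorem]
Take $\sigma\in S$, and let $(\mu_s,\tau_s)$ be the minimiser for $g_s$. We have $\nu(g_t)\le\W(g_t,\mu_s,\tau_s)$, with equality at $t=s$. So the two sides have the same $t$-derivative at $t=s$, and Lemma \ref{first} gives
\begin{equation}\label{nuprime}
\frac{d}{ds}\nu(g_s)=\int_M\langle\gamma_s,\sigma\rangle_{\omega_s}\,d\mu_s,
\qquad
\gamma_s=\omega_s-2\tau_s\rho(\mu_s).
\end{equation}
By \eqref{rho}, the $(1,1)$-part of the soliton equation \eqref{soliton} is $2\tau_0\rho(\mu_0)=\omega$. Hence
\[
\gamma_s=s\sigma+\underbrace{\Bigl(1-\frac{\tau_s}{\tau_0}\Bigr)\omega+2\tau_s\,\ddb\log\frac{d\mu_s}{d\mu_0}}_{\in\,E}.
\]
Since $\sigma\perp E$, it follows that $(\gamma_s,\sigma)=s\,(\sigma,\sigma)$.

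By (A), $\gamma_s=O(s)$ and $d\mu_s/d\mu_0=1+O(s)$ uniformly on $M$. Replacing $\langle\cdot,\cdot\rangle_{\omega_s}d\mu_s$ by $\langle\cdot,\cdot\rangle_\omega\, d\mu_0$ in \eqref{nuprime} therefore changes the integral by $O(s^2)$. Thus $\frac{d}{ds}\nu(g_s)=s\,(\sigma,\sigma)+O(s^2)$, and
\begin{equation}\label{result}
\frac{d^2}{ds^2}\Big|_{s=0}\nu(g+sh)=\int_M|\sigma|_\omega^2\,d\mu_0 .
\end{equation}
This is positive for every nonzero $\sigma\in S$. Lemma \ref{project} completes the proof.
\end{proof}

\section{Remarks}

These remarks are not used in the proof.

\smallskip
\noindent 1. In \cite{HM,CZ} the operator $N$ is normalised so that the second variation is $\tau_0\int\langle Nh,h\rangle\,d\mu_0$. Since $|h|_g^2=2|\sigma|_\omega^2$, formula \eqref{result} reads
\[
\int_M\langle Nh,h\rangle\,d\mu_0=\frac1{2\tau_0}\int_M|h|_g^2\,d\mu_0 .
\]
This is the identity with which the proof in \cite{HM} ends, with the same constant.

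\smallskip
\noindent 2. As in \cite{HM}, it follows that the Koiso--Cao and Wang--Zhu solitons on the blow-ups of $\mathbb{CP}^2$ at one and two points are linearly unstable. For these manifolds $\dim H^{1,1}$ is $2$ and $3$ respectively.

\smallskip
\noindent 3. To check the constants, take the product of two unit $2$-spheres with area forms $\eta_1,\eta_2$, and let $\sigma=\eta_1-\eta_2$. By uniqueness and symmetry the minimising $f$ is constant for small $s$. Minimising in $\tau$ gives $\tau_s=(1-s^2)/2$ and $\nu(g_s)=\nu(g)-\log(1-s^2)$. The second derivative at $0$ is $2=|\sigma|^2_\omega$, in agreement with \eqref{result}.

\end{document}
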